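\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
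\DeclareMathOperator{\height}{ht}

\title{Rees algebras of prime ideals whose powers are symbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a prime ideal of a regular local ring $R$ whose ordinary and symbolic powers all agree. Huckaba and Huneke proved that the Rees algebra of $P$ is Cohen--Macaulay if $R/P$ has dimension two, or is normal and Cohen--Macaulay of dimension three. We find the exact range of this phenomenon. The dimension and the depth of $R/P$ force the Rees algebra to be Cohen--Macaulay if and only if $\dim R/P\leq 4$ and $\depth R/P\geq\dim R/P-1$. In particular, the conclusion can fail when $R/P$ is normal and Cohen--Macaulay of dimension five.
\end{abstract}

\section{Introduction}

A prime ideal $P$ of a regular local ring $R$ is \emph{normally torsion-free} if $P^n=P^{(n)}$ for all $n\geq1$. This amounts to saying that $\gr_P(R)$ is a domain (see \cite{Ho73}). The problem considered here is to decide when this condition makes $\gr_P(R)$ Cohen--Macaulay. It is the same to ask this of the Rees algebra $R[Pt]$: over a regular local ring, one of these algebras is Cohen--Macaulay if and only if the other is \cite{Hu82,Li94}.

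There are several ways to prove that a blowup algebra is Cohen--Macaulay. The approximation complexes of \cite{HSV83} apply when one controls the depth of the Koszul homology and the local numbers of generators. Another approach uses minimal reductions, and works best when the \emph{analytic deviation} $\ell(P)-\height P$ is small, $\ell(P)$ being the analytic spread. In this way Huckaba and Huneke \cite{HH92,HH93} proved that the Rees algebra of a normally torsion-free prime is Cohen--Macaulay if $\dim R/P=2$, and also if $\dim R/P=3$ and $R/P$ is both normal and Cohen--Macaulay. Analytic deviation one is well understood (see also \cite{Za95,CD26}). The results for larger analytic deviation, such as \cite{AH95,GNN96,JU96}, involve further conditions on reduction numbers, on local numbers of generators or on the depths of several powers. Finally one can study the cohomology of the blowup, as in \cite{Li94}. We will follow this last route, after passing to a link of $P$.

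We determine all the values of $\dim R/P$ and $\depth R/P$ for which the conclusion of Huckaba and Huneke holds. It holds whenever $\dim R/P\leq4$ and $\depth R/P\geq \dim R/P-1$, and there is a counterexample for every other pair of values. When $\depth R/P\leq\dim R/P-2$ the failure is already explained by the theory of analytic deviation one, and we claim no novelty for it. To our knowledge the new points are the positive result in dimension four, the weaker hypothesis in dimension three, and the counterexamples of large depth from dimension five on.

Section 2 presents the positive result and section 3 the counterexamples. Section 4 treats arbitrary dimension and contains the proofs of the theorems stated before it.

\medskip

Throughout, $\mm$ is the maximal ideal of $R$, $c=\height P$ and $\delta=\dim R/P$. The ring $R$ need not contain a field. In the examples, $\KK$ is an algebraically closed field of any characteristic.

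\section{Primes of dimension at most four}\label{small}

Let $P$ be a normally torsion-free prime of a regular local ring $R$. We put
$$\Rc=R[Pt],\qquad \Ec=R[Pt,u]\ \text{ with }u=t^{-1},\qquad \Gc=\Ec/u\Ec=\gr_P(R).$$
The ring $\Gc$ embeds in the polynomial ring $\gr_{PR_P}(R_P)$, so $u$ is a prime element of $\Ec$. Since $\Ec[u^{-1}]=R[t,t^{-1}]$, Nagata's criterion shows that $\Ec$ is factorial. Therefore $\Rc=\Ec\cap R[t]$ is normal. Moreover, if $\Gc$ is Cohen--Macaulay, then $\Ec$ and $\Gc$ are Gorenstein by \cite[3.3.19]{BH93}.

\subsection{The method}\label{link}

Suppose that $P$ is not a complete intersection. We use the generic link of \cite{HU85}. Choose generators $a_1,\ldots,a_\mu$ of $P$ and a $c\times\mu$ matrix of variables $Z=(Z_{ij})$, and set $R'=R[Z]_{\mm R[Z]}$. This is a regular local ring of the same dimension as $R$, with infinite residue field. We write $\mm',P',\Rc',\Ec',\Gc'$ for the objects obtained by extending scalars to $R'$. Define
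$$q_i=\sum_{j}Z_{ij}a_j,\qquad x_i=q_it\in\Rc'\qquad(1\leq i\leq c).$$
Once $a_jt$ is inverted, the equations $x_1=\cdots=x_i=0$ can be solved for $Z_{1j},\ldots,Z_{ij}$. Thus
\begin{equation}\label{generic}
\Ec[Z][(a_jt)^{-1}]/(x_1,\ldots,x_i)\ \text{ is a polynomial ring over }\ \Ec[(a_jt)^{-1}].
\end{equation}
For the same reason $\Proj\,\Rc[Z]/(x_1,\ldots,x_c)$ is a vector bundle over $\Proj\Rc$. Its localization
$$Y=\Proj\,\Rc'/(x_1,\ldots,x_c)$$
is therefore normal, and it is integral if it is not empty.

Let $Q=(q_1,\ldots,q_c)\subset R'$ and $C=R'/Q$. Outside $V(P')$ the schemes $Y$ and $\Spec C$ coincide, so $Q$ is a complete intersection of height $c$. It agrees with $P'$ locally at $P'$, and $Q\neq P'$ by our assumption. Consequently $Q=P'\cap J$, where $J\neq P'$ is a prime of height $c$. We set $A=R'/J$ and obtain a projective birational morphism
$$\pi:Y\longrightarrow\Spec A,\qquad\text{with}\quad L:=\Oc_Y(1)=P'\Oc_Y.$$
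The ring $A$ has dimension $\delta$, and its canonical module is
\begin{equation}\label{omega}
\omega_A=\Hom_C(A,C)=P'/Q\simeq P'A.
\end{equation}

We will see that $\pi$ contracts no divisor and that $L$ is the canonical sheaf of $Y$. If $\delta\leq4$, the non Cohen--Macaulay locus of the normal scheme $Y$ has dimension at most one. Duality then shows that this locus is empty, and the conclusion can be lifted from $Y$ to $\Ec$.

\subsection{The result}

\begin{theorem}\label{four}
Let $P$ be a normally torsion-free prime of a regular local ring $R$. If $\dim R/P\leq4$ and $\depth R/P\geq\dim R/P-1$, then $\gr_P(R)$ is Gorenstein and $R[Pt]$ is Cohen--Macaulay.
\end{theorem}

\begin{proof}
This is contained in theorem \ref{main}.
\end{proof}

The depth condition is automatic for a domain of dimension two, and for a normal domain of dimension three. So either of the two hypotheses made in \cite{HH93} in dimension three is enough.

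\begin{corollary}
The Rees algebra of a normally torsion-free prime $P$ is Cohen--Macaulay if $R/P$ is normal of dimension at most three, or Cohen--Macaulay of dimension at most four.
\end{corollary}

\section{Primes of dimension five, and other counterexamples}\label{large}

To construct counterexamples we go in the opposite direction. We first choose a variety with a suitable canonical sheaf, and take for $P$ one of its links.

\subsection{The method}\label{general}

Let $X\subset\PP^N_\KK$ be a smooth irreducible variety of dimension $\delta-1\geq2$ and codimension $c\geq2$. Let $R$ be the coordinate ring of $\PP^N$ localized at its irrelevant ideal, and let $I\subset R$ be the ideal of $X$. For $k\geq0$ consider
$$M_k=\bigoplus_{j\in\ZZ}H^0(X,\omega_X^{k}(j)),$$
localized in the same way. These are torsion-free $R/I$-modules of rank one which satisfy Serre's condition $(S_2)$, and $H^{i+1}_\mm(M_k)=\bigoplus_jH^i(X,\omega_X^k(j))$ for $i\geq1$.

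Take $e$ greater than the degrees of the generators of $I$. The forms of degree $e$ in $I$ embed the blowup of $\PP^N$ along $X$, and they generate the twisted conormal bundle $N_X^\vee(e)$. By Bertini's theorem and the usual dimension count for degeneracy loci, $c$ general such forms $q_1,\ldots,q_c$ have the following properties:
\begin{itemize}
\item[(a)] they cut out on the blowup a smooth irreducible variety of dimension $\delta-1$, not contained in the exceptional divisor;
\item[(b)] they generate $N_X^\vee(e)$ at the generic point of $X$, and $q_1,\ldots,q_{c-1}$ are independent in its fibre at every point of codimension one of $X$.
\end{itemize}
Hence $Q=(q_1,\ldots,q_c)$ is a reduced complete intersection, and $Q=I\cap P$ for a prime $P\neq I$ of height $c$. This is a general link of $I$ as in \cite{PS74}.

\begin{theorem}\label{construction}
Suppose that there are elements $w_1,\ldots,w_s\in M_1$ such that $M_{k+1}=\sum_iw_iM_k$ for all $k\geq1$. Then
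\begin{itemize}
\item $P$ is normally torsion-free and $\ell(P)\leq c+s$.
\item If $H^1(X,\omega_X^k)\neq0$ for some $k\geq1$, then $\depth\gr_P(R)\leq c+s+1$. In this case $\gr_P(R)$ is not Cohen--Macaulay as soon as $\delta\geq s+2$.
\item $R/P$ is regular in codimension one, and there is an exact sequence
\begin{equation}\label{linkseq}
0\longrightarrow M_1\longrightarrow R/Q\longrightarrow R/P\longrightarrow0.
\end{equation}
\end{itemize}
\end{theorem}

The proof is given in section \ref{proofs}. Recall also from \cite{PS74} that $R/P$ is Cohen--Macaulay if and only if $R/I$ is.

\subsection{Examples}

\subsubsection{An example of depth one}\label{ex1}

Let $X$ be an abelian variety of dimension $\delta-1\geq2$. As $\omega_X=\Oc_X$, we may take $s=1$ and $w_1=1$. We have $H^1(X,\Oc_X)\neq0$, so $\gr_P(R)$ is not Cohen--Macaulay. Moreover $\depth M_1=2$, and \eqref{linkseq} gives $\depth R/P=1$. This prime has analytic deviation one, and could also be treated with the criteria of \cite{HH92}.

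\subsubsection{A Cohen--Macaulay example}\label{ex2}

Fix $v\geq2$. Let $W$ be the trigraded coordinate ring of $\PP^2\times\PP^2\times\PP^v$, and let $X$ be defined by two general forms $f$ and $g$ of degrees $(2,3,0)$ and $(2,0,v+1)$. For $v=2$ this is a fibre product of two families of plane cubics over $\PP^2$, analogous to the threefolds of \cite{Sc88}.

Let us check that $X$ is smooth. The two hypersurfaces are smooth by Bertini's theorem. At a singular point of $X$, the derivatives of $f$ along the second factor and those of $g$ along the third would vanish, and the differentials of $f$ and $g$ along the first factor would be proportional. Together with $f=g=0$, this is a condition of codimension $2+v+1+2$ on the pair $(f,g)$. The ambient space has dimension $v+4$, so there is no such point. By adjunction $\omega_X=\Oc_X(1,0,0)$.

We embed $X$ by $\Oc(1,1,1)$, so that $\delta=v+3$ and $\omega_X^k(j)=\Oc_X(k+j,j,j)$. For $k\geq0$ we compute the cohomology of this sheaf with the K\"unneth formula and the resolution
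$$0\to\Oc(-4,-3,-v-1)\to\Oc(-2,-3,0)\oplus\Oc(-2,0,-v-1)\to\Oc\to\Oc_X\to0,$$
twisted by $(k+j,j,j)$.
\begin{itemize}
\item Let $j>0$. None of the four line bundles has higher cohomology. For the leftmost one, note that its second degree is $-2$ or $-1$ if $j\leq2$, and that its first degree is at least $-1$ if $j\geq3$. So $H^0(\omega_X^k(j))=(W/(f,g))_{(k+j,j,j)}$, and there is no higher cohomology.
\item Let $j=0$. The two middle bundles have cohomology only in degree $2$ and in degree $v$ respectively, equal to $H^0(\PP^2,\Oc(k-2))$. The leftmost one has cohomology $H^i(\PP^2,\Oc(k-4))$ in degree $i+v+2$. It follows that $H^0(\omega_X^k)=W_{(k,0,0)}$; in particular $X$ is connected. It also follows that $H^i(\omega_X^k)=0$ for $0<i<\dim X$ if $k\leq1$, and that $H^1(\omega_X^2)\neq0$.
\item Let $j<0$. There are no sections, since the sheaf is negative on the fibres of the first projection. If $k\leq1$, Serre duality and the case $j>0$ show that only $H^{\dim X}$ can be non-zero.
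\end{itemize}

Thus $M_0=R/I$, and both $M_0$ and $M_1$ are Cohen--Macaulay. The coordinates $w_1,w_2,w_3$ of the first factor satisfy $M_{k+1}=\sum w_iM_k$ for all $k\geq0$. Theorem \ref{construction} applies with $s=3$. It gives a normally torsion-free prime $P$ with $c+3$ generators, such that $R/P$ is normal and Cohen--Macaulay of dimension $v+3$, and
$$\dim\gr_P(R)-\depth\gr_P(R)\geq v-1>0.$$

For $v=2$ the fourfold $X\subset\PP^{26}$ is defined by quadrics and cubics, and we may take $e=4$. Then $P$ is a prime of height $22$ in $27$ variables, generated by $22$ quartics and three forms of degree $22\cdot4-27=61$.

\subsubsection{An example of dimension five and depth four}\label{ex3}

Project the preceding fourfold isomorphically into $\PP^{25}$. The modules $M_k$ and their products do not change, so theorem \ref{construction} still applies and $\gr_P(R)$ is not Cohen--Macaulay. Since $M_1$ is Cohen--Macaulay, \eqref{linkseq} gives $\depth R/P\geq4$. The new embedding is not linearly normal, so neither $R/I$ nor $R/P$ is Cohen--Macaulay. Hence $\depth R/P=4$.

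\section{Primes of arbitrary dimension}\label{proofs}

Let $A$ be a local domain of dimension $\delta$ which is a quotient of a regular local ring, and let $\pi:Y\to\Spec A$ be projective and birational, with $Y$ normal and integral. We call $\pi$ \emph{small} if every point of codimension one of $Y$ is sent to a prime of height one. Let $D_A$ be the dualizing complex of $A$ whose lowest cohomology $\omega_A$ sits in degree $0$. Then $D=\pi^!D_A$ is a dualizing complex on $Y$, and $\omega_Y=\mathcal{H}^0(D)$. For an invertible sheaf $E$, Grothendieck duality \cite{Ha66} reads
\begin{equation}\label{duality}
\RG(Y,D\otimes E^{-1})\simeq\mathbf{R}\!\Hom_A(\RG(Y,E),D_A).
\end{equation}

The first lemma is where the dimension four appears. The use of duality to rule out intermediate cohomology when the canonical sheaf is invertible goes back to Hartshorne and Ogus \cite{HO74}.

\begin{lemma}\label{vanishing}
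Assume that $A$ has infinite residue field, that $\pi$ is small, and that $L=\omega_Y$ is invertible, ample and globally generated. Assume also that $H^0(Y,\Oc_Y)$ and $H^0(Y,L)$ are maximal Cohen--Macaulay $A$-modules. If $\delta\leq4$, or if the closed fibre $Y_0$ has dimension at most one, then $Y$ is Cohen--Macaulay and
$$H^i(Y,L^k)=0\quad\text{for all } i>0 \text{ and } k\geq0.$$
\end{lemma}

\begin{proof}
We use induction on $\delta$. A point $y\in Y_0$ has codimension $\delta-\dim\overline{\{y\}}$ in $Y$, by the dimension formula. If $\delta\leq2$, then $\pi$ is finite because it is small, and the statement is clear. Let $\delta\geq3$. Then $\dim Y_0\leq\delta-2$, so that either $\dim Y_0\leq1$, or $\dim Y_0=2$ and $\delta=4$. Coherent sheaves on $Y$ have no cohomology in degrees above $\dim Y_0$.

The hypotheses pass to the localizations of $A$. By induction the modules $H^i(L^k)$ have finite length for $i>0$ and $k\geq0$; we denote this length by $h^i(L^k)$. Also by induction, the sheaves $\Kc^j=\mathcal{H}^j(D)$, $j\geq1$, are supported on $Y_0$. If $y$ has codimension $h$ and $\Kc^j_y\neq0$, local duality gives $H^{h-j}_y(\Oc_{Y,y})\neq0$. As $Y$ is normal this forces $h-j\geq2$. Therefore
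\begin{equation}\label{dimK}
\dim\operatorname{Supp}\Kc^j\leq\min(\dim Y_0,\ \delta-j-2)\leq1\qquad(j\geq1).
\end{equation}

Let $k\in\{0,1\}$ and apply \eqref{duality} to $E=L^k$. On the right hand side, the maximal Cohen--Macaulay module $H^0(L^k)$ contributes only in degree $0$. For $j\geq1$, the finite length module $H^j(L^k)$ contributes a module of the same length in degree $\delta-j$, and it is zero unless $\delta-j\geq2$. Hence
\begin{equation}\label{lengths}
\operatorname{length}H^i(Y,D\otimes L^{-k})=
\begin{cases}h^{\delta-i}(L^k)&\text{for }1\leq i\leq\delta-1,\\0&\text{for }i\geq\delta.\end{cases}
\end{equation}
Put $\Delta=\tau_{\geq1}D$. The triangle $L\to D\to\Delta$, twisted by $L^{-k}$, gives an exact sequence of modules of finite length
\begin{equation}\label{long}
0\to H^1(L^{1-k})\to H^1(D\otimes L^{-k})\to H^1(\Delta\otimes L^{-k})\to H^2(L^{1-k})\to\cdots
\end{equation}
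Since $h^{\delta-1}(L^k)=0$, we get $H^1(\Oc_Y)=H^1(L)=0$.

Set $r_k=h^2(L^k)$. We claim that $r_1\geq r_0$. Both numbers vanish if $\dim Y_0\leq1$, so we may assume that $\delta=4$. Taking Euler characteristics in \eqref{long} and using \eqref{lengths},
$$\chi(\Delta\otimes L^{-k})=r_k-r_{1-k}\qquad(k=0,1).$$
By \eqref{dimK}, $\Kc^2$ has finite support and $\Kc^j=0$ for $j\geq3$. Moreover $\chi(\Kc^1\otimes L^n)=\alpha n+\beta$, with $\alpha\geq0$ since $L$ is ample. The claim follows, because
$$2(r_1-r_0)=\chi(\Delta\otimes L^{-1})-\chi(\Delta)=\chi(\Kc^1)-\chi(\Kc^1\otimes L^{-1})=\alpha .$$

Choose a non-zero section of $L$ which vanishes on no two-dimensional component of $Y_0$, and let $V$ be its zero scheme. The closed fibre of $V$ has dimension at most one, so $H^2(V,-)=0$ on coherent sheaves. Consider the sequences
$$0\to L^{n-1}\to L^n\to L^n|_V\to0\qquad(n\geq1).$$
For $n=1$, the map $H^2(\Oc_Y)\to H^2(L)$ is onto, hence bijective by the claim. As $H^1(L)=0$, we obtain $H^1(L|_V)=0$. For $n\geq1$ the sheaf $L^n|_V$ is a quotient of a finite sum of copies of $L|_V$, so $H^1(L^n|_V)=0$ as well. Thus $H^1(L^{n-1})\to H^1(L^n)$ is onto and $H^2(L^{n-1})\to H^2(L^n)$ is bijective for all $n\geq1$. Since $H^1(\Oc_Y)=0$, and $H^2(L^n)=0$ for $n\gg0$, the asserted vanishing follows.

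Now \eqref{lengths} and \eqref{long} show that $\Delta$ and $\Delta\otimes L^{-1}$ have no hypercohomology. By \eqref{dimK}, the spectral sequences with terms $H^p(\Kc^j\otimes L^{-k})$ have only the two columns $p=0,1$, so they degenerate. The Hilbert polynomial of $\Kc^j$ therefore vanishes at $0$ and at $-1$. It has degree at most one, so $\Kc^j=0$ for all $j\geq1$. This means that $Y$ is Cohen--Macaulay.
\end{proof}

In the next two lemmas we use the notation of section \ref{link}. In particular $P$ is normally torsion-free and is not a complete intersection.

\begin{lemma}\label{smallness}
The ring $A$ is regular in codimension one, $\pi$ is small, and $\omega_Y\simeq L$. If $\depth R/P\geq\delta-1$, then $H^0(Y,L)=P'A$, and both $H^0(Y,\Oc_Y)$ and $H^0(Y,L)$ are maximal Cohen--Macaulay $A$-modules.
\end{lemma}

\begin{proof}
Outside $V(P')$ the map $\pi$ is an isomorphism and $Y$ is normal. Let $y\in Y$ be a point of codimension one lying over $V(P')$. Recall that $Y$ is a localization of a vector bundle over $\Proj\Rc$. The restriction of this bundle to $\Proj\Gc$ is an irreducible divisor, and $y$ is its generic point. So we may compute $\pi(y)$ over $R_P$.

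Say that $a_1,\ldots,a_c$ generate $PR_P$. In $R_P[Z]$ we have $q_i=\sum_{j\leq c}U_{ij}a_j$, where the $U_{ij}$ form part of a system of variables over $R_P$. Our divisor is the set of pairs $(Z,[\xi])$, with $[\xi]\in\PP^{c-1}$ and $U\xi=0$, over the residue field of $R_P$. Its generic point is sent to the prime $\qq=(P,\det U)$, of height $c+1$. Hence $\pi$ is small.

The minors of size $c-1$ of $U$ are units at $\qq$. Thus $q_1,\ldots,q_{c-1},a_c,\det U$ is a regular system of parameters of $R'_\qq$, and $Q_\qq=(q_1,\ldots,q_{c-1},a_c\det U)$. It follows that $A_\qq=R'_\qq/(q_1,\ldots,q_{c-1},\det U)$ is regular. By the dimension formula every height one prime of $A$ is the image of a point of codimension one. So $A$ is regular in codimension one.

Consequently $\pi$ is an isomorphism over an open set which contains the primes of height one, and whose preimage contains the points of codimension one. On this preimage $\omega_Y$ and $L=P'\Oc_Y$ are isomorphic by \eqref{omega}. Both are reflexive, so $\omega_Y\simeq L$.

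Suppose that $\depth R/P\geq\delta-1$. The sequence $0\to\omega_A\to C\to R'/P'\to0$ shows that $\omega_A=P'A$ is maximal Cohen--Macaulay. It is contained in the torsion-free module $H^0(Y,L)$ and agrees with it in codimension one, so the two are equal. In particular $\omega_A$ is a module over $H^0(Y,\Oc_Y)$, which is the normalization of $A$. As $\Hom_A(\omega_A,\omega_A)$ is contained in the normalization, we find
$$H^0(Y,\Oc_Y)=\Hom_A(\omega_A,\omega_A)=\Hom_C(\omega_A,C).$$
This module is maximal Cohen--Macaulay because $C$ is Gorenstein.
\end{proof}

Keep the assumption $\depth R/P\geq\delta-1$. We define a descending filtration of $C$ by $F^k=C$ for $k\leq0$ and
$$F^k=H^0(Y,P'^k\Oc_Y)\subseteq P'A\simeq P'/Q\subset C\qquad\text{for }k\geq1.$$
Since $P'F^k\subseteq F^{k+1}$, the sum $\Fc=\bigoplus_{k\in\ZZ}F^kt^k$ is a graded $\Ec'$-module. The natural map
$$\theta:\Ec'/(x_1,\ldots,x_c)\longrightarrow\Fc$$
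is bijective in degrees $k\leq1$ by construction, and in degrees $k\gg0$ by Serre's theorem. In particular $\Fc$ is finitely generated. Let $\MM=(u,\mm',P't)$ be the graded maximal ideal of $\Ec'$. The computation below is of the kind used in \cite{Li94}.

\begin{lemma}\label{FCM}
If $Y$ is Cohen--Macaulay and $H^i(Y,L^k)=0$ for all $i>0$ and $k\geq1$, then $\depth\Fc_\MM\geq\delta+1$.
\end{lemma}

\begin{proof}
We regard $\Fc$ as an $\Rc'$-module and put $\NN=\mm'+\Rc'_+$. Its submodule $\Fc_{\geq1}$ is $\bigoplus_{k\geq1}H^0(Y,L^k)$. In degree $k$, the complex $\RG_{\Rc'_+}(\Fc_{\geq1})$ is zero if $k\geq1$ and is $\RG(Y,L^k)[-1]$ if $k\leq0$. By \eqref{duality} and local duality, $H^i_\NN(\Fc_{\geq1})_k$ is then Matlis dual to $H^{\delta+1-i}(Y,L^{1-k})$ for $k\leq0$. Hence $H^i_\NN(\Fc_{\geq1})=0$ for $i\leq\delta$.

The quotient $\Fc/\Fc_{\geq1}=\bigoplus_{k\leq0}C$ is $\Rc'_+$-torsion, so its local cohomology with respect to $\NN$ is $\bigoplus_{k\leq0}H^i_{\mm'}(C)$. It follows that $H^i_\NN(\Fc)=0$ for $i<\delta$. It also follows that $H^\delta_\NN(\Fc)$ lives in degrees $\leq0$, and that the natural map $H^\delta_\NN(\Fc)\to H^\delta_{\mm'}(\Fc)$ is injective. In degrees $\leq0$, multiplication by $u$ on the target is the identity of $H^\delta_{\mm'}(C)$. So $u$ is injective on $H^\delta_\NN(\Fc)$.

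As $u$ is a non-zero divisor on $\Fc$, we conclude that $H^i_\NN(\Fc/u\Fc)=0$ for $i<\delta$, which is the assertion.
\end{proof}

We next prove the theorem used for the examples.

\begin{proof}[Proof of theorem \ref{construction}]
The notation is that of section \ref{general}. Put $C=R/Q$ and $\fa=P/Q$. The ideal $\fa=\Hom_C(R/I,C)$ is the canonical module of $R/I$, that is $M_1$. This gives \eqref{linkseq}. Since $\fa$ embeds in $R/I$, the power $\fa^k$ is the quotient of $M_1^{\otimes k}$ by its torsion. By hypothesis $M_1^{\otimes k}\to M_k$ is onto, so $\fa^k\simeq M_k$ for $k\geq1$. In particular $\fa^k$ satisfies $(S_2)$ over $R/I$, and the associated primes of $\fa/\fa^k$ are primes $\qq\supseteq I+P$ of height $c+1$.

Put $R_i=R/(q_1,\ldots,q_i)$ and $P_i=PR_i$. A prime $\qq$ as above is minimal over $I+P$, so it corresponds to a point of codimension one of $X$. By (b) the ring $(R_{c-1})_\qq$ is regular of dimension two, and $I$ and $P$ become principal in it. Near this point, the subscheme of the blowup cut out by $q_1,\ldots,q_{c-1}$ therefore maps isomorphically to its image, and $(R/P)_\qq$ is regular by (a). Outside $V(I)$ the ring $R/P$ is regular, again by (a). This proves the third point.

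We show that $P_i^{(k)}=P_i^k$ for $i\leq c-1$, by descending induction on $i$ and by induction on $k\geq1$. Let $r\in P_i^{(k)}$. We first check that its image in $R_{i+1}$ lies in $P_{i+1}^k$. If $i<c-1$, this image lies in $P_{i+1}^{(k)}=P_{i+1}^k$. If $i=c-1$, it lies in $\fa$. It also lies in $\fa^k_\qq$ for every $\qq$ as above, because $(P_{c-1})_\qq$ is a principal prime. So it lies in $\fa^k$.

We may thus write $r=p+q_{i+1}r'$ with $p\in P_i^k$. As $q_{i+1}$ is a regular parameter of $(R_i)_P$, we have $r'\in P_i^{(k-1)}=P_i^{k-1}$, and so $r\in P_i^k$. For $i=0$ this says that $P$ is normally torsion-free.

It follows that $\gr_{P_i}(R_i)$ is a domain for $i\leq c-1$. The initial form of $q_{i+1}$ is a non-zero divisor of degree one in it, and the quotient is $\gr_{P_{i+1}}(R_{i+1})$. Hence $\overline{\Gc}=\gr_\fa(C)$ is the quotient of $\gr_P(R)$ by a regular sequence of length $c$. The elements $w_i$ generate a reduction of $\fa$, so $\dim\overline{\Gc}/\mm\overline{\Gc}\leq s$ and $\ell(P)\leq c+s$.

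Finally let $\gamma=\min_{k\geq0}\depth\fa^k/\fa^{k+1}$ be the grade of $\mm\overline{\Gc}$. Then $\depth C/\fa^k\geq\gamma$, hence $\depth M_k\geq\min(\delta,\gamma+1)$ for $k\geq1$. If $H^1(X,\omega_X^k)\neq0$, then $\depth M_k=2<\delta$, and so $\gamma\leq1$. We obtain
$$\depth\gr_P(R)=c+\depth\overline{\Gc}\leq c+\gamma+\dim\overline{\Gc}/\mm\overline{\Gc}\leq c+1+s.$$
Since $\dim\gr_P(R)=c+\delta$, the second point follows.
\end{proof}

Here is the complete answer to our problem.

\begin{theorem}\label{main}
\leavevmode
\begin{itemize}
\item Let $P$ be a normally torsion-free prime of a regular local ring $R$, with $\depth R/P\geq\dim R/P-1$. If $\dim R/P\leq4$, or if $\ell(P)\leq\height P+2$, then $\gr_P(R)$ is Gorenstein and $R[Pt]$ is Cohen--Macaulay.
\item Let $1\leq\rho\leq\delta$ be integers with $\delta\geq5$ or $\rho\leq\delta-2$. There is a normally torsion-free prime $P$ in a localized polynomial ring $R$ over $\KK$, with $\dim R/P=\delta$ and $\depth R/P=\rho$, such that neither $\gr_P(R)$ nor $R[Pt]$ is Cohen--Macaulay. If $\rho=\delta$, one can take $R/P$ normal and $P$ generated by $\height P+3$ elements.
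\end{itemize}
\end{theorem}

In particular, neither the bound on the dimension nor the bound on the analytic spread in the first point can be improved.

\begin{proof}
For the first point it suffices to show that $\Ec$ is Cohen--Macaulay, by the beginning of section \ref{small} and \cite{Li94}. This is clear if $P$ is a complete intersection, so we assume that it is not. A normally torsion-free prime with $\delta\leq1$ is a complete intersection \cite{CN76}, hence $\delta\geq2$. The hypotheses localize. By induction on $\delta$ we may assume that $\Gc$ is Cohen--Macaulay over every non-maximal prime of $R$. The same then holds for $\Gc'$ and $R'$.

We use the notation of section \ref{link}. The closed fibre of $Y$ is a generic linear section of codimension $c$ of $\Proj\Rc/\mm\Rc$, so it has dimension $\ell(P)-1-c$. By lemma \ref{smallness}, all the hypotheses of lemma \ref{vanishing} are satisfied. Lemma \ref{FCM} then gives $\depth\Fc_\MM\geq\delta+1$.

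Put $T=\Ec'_\MM$ and $T_i=T/(x_1,\ldots,x_i)$, and let $U_i$ be the punctured spectrum of $T_i$. We claim that at every point $\mathfrak{P}$ of $U_i$ the sequence $x_1,\ldots,x_i$ is regular and $T_i$ satisfies $(S_2)$. If $\mathfrak{P}\not\supseteq P't$, this follows from \eqref{generic}, since $\Ec$ is normal. Suppose that $\mathfrak{P}\supseteq P't$. Then $u\notin\mathfrak{P}$ or $\mm'\not\subseteq\mathfrak{P}$, and in both cases $T_\mathfrak{P}$ is Cohen--Macaulay. The ideal $(P't)$ has height $c$, its quotient being $(R'/P')[u]$. Together with \eqref{generic}, this shows that $(x_1,\ldots,x_c)$ has height $c$, and the claim follows. In particular $T_i$ is equidimensional of dimension $c+\delta+1-i\geq3$, and $\Fc_\MM$ is a maximal Cohen--Macaulay $T_c$-module.

The kernel and the cokernel of $\theta$ live in finitely many degrees, all positive. So they are killed by powers of $u$ and of $P't$. They also vanish outside $V(J)$, where $Q=P'$ and both sides of $\theta$ are zero in positive degrees. Their supports therefore lie in $\Spec R'/(P'+J)$, which has codimension at least two in $\Spec T_c$. As the source and the target of $\theta$ satisfy $(S_2)$ on $U_c$, the map $\theta$ is an isomorphism on $U_c$. Since $\depth\Fc_\MM\geq3$, we get
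$$H^0(U_c,\Oc)=\Fc_\MM,\qquad H^1(U_c,\Oc)=0.$$

We lift this to $T$ by the hyperplane section argument of \cite{SGA2}. At every point $\mathfrak{P}\in U_i$ we have $\depth(T_i)_\mathfrak{P}+\dim T/\mathfrak{P}\geq3$. By Grothendieck's finiteness theorem \cite[9.5.2]{BS98}, this implies that $H^1(U_i,\Oc)=H^2_\MM(T_i)$ is finitely generated. Consider the sequences
$$0\longrightarrow\Oc_{U_i}\xrightarrow{\ x_{i+1}\ }\Oc_{U_i}\longrightarrow\Oc_{U_{i+1}}\longrightarrow0.$$
If $H^1(U_{i+1},\Oc)=0$, then $x_{i+1}$ acts surjectively on $H^1(U_i,\Oc)$, which is zero by Nakayama's lemma. So $H^1(U_i,\Oc)=0$ for all $i$, and these sequences remain exact on global sections. As $T$ is normal, $H^0(U_0,\Oc)=T$. Thus $x_1,\ldots,x_c$ is a regular sequence on $T$ with quotient $\Fc_\MM$, and $T$ is Cohen--Macaulay. Since $\MM$ is the only graded maximal ideal of $\Ec'$, the ring $\Ec'$ is Cohen--Macaulay. So is $\Ec$, by faithful flatness.

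We turn to the second point. Replacing $R$ by $R[y]_{(\mm,y)}$ and extending $P$ raises $\delta$ and $\rho$ by one, and preserves all the other properties in the statement. It is therefore enough to treat the pairs $(\delta,1)$ with $\delta\geq3$, $(5,5)$ and $(5,4)$. These are given by examples \ref{ex1}, \ref{ex2} and \ref{ex3}. In each of them $\gr_P(R)$ is not Cohen--Macaulay, and hence neither is $R[Pt]$, by \cite{Hu82}.
\end{proof}

\begin{remark}
In the examples above $R/P$ is not Gorenstein. We do not know whether a normally torsion-free prime with Gorenstein quotient always has a Cohen--Macaulay Rees algebra.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH95} I.~M. Aberbach and S.~Huckaba, Reduction number bounds on analytic deviation two ideals and Cohen--Macaulayness of associated graded rings, \emph{Comm. Algebra} 23 (1995).

\bibitem{BS98} M.~Brodmann and R.~Y. Sharp, \emph{Local cohomology}, Cambridge University Press, 1998.

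\bibitem{BH93} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{CD26} M.~Chardin and C.~D'Cruz, Curves in $\PP^n$ of analytic spread at most $n$, arXiv:2603.10366.

\bibitem{CN76} R.~C. Cowsik and M.~V. Nori, On the fibres of blowing up, \emph{J. Indian Math. Soc.} 40 (1976).

\bibitem{GNN96} S.~Goto, Y.~Nakamura and K.~Nishida, Cohen--Macaulay graded rings associated to ideals, \emph{Amer. J. Math.} 118 (1996).

\bibitem{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{Ha66} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem{HO74} R.~Hartshorne and A.~Ogus, On the factoriality of local rings of small embedding codimension, \emph{Comm. Algebra} 1 (1974).

\bibitem{HSV83} J.~Herzog, A.~Simis and W.~V. Vasconcelos, Koszul homology and blowing-up rings, in \emph{Commutative algebra (Trento, 1981)}, Dekker, 1983.

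\bibitem{Ho73} M.~Hochster, Criteria for equality of ordinary and symbolic powers of primes, \emph{Math. Z.} 133 (1973).

\bibitem{HH92} S.~Huckaba and C.~Huneke, Powers of ideals having small analytic deviation, \emph{Amer. J. Math.} 114 (1992).

\bibitem{HH93} S.~Huckaba and C.~Huneke, Rees algebras of ideals having small analytic deviation, \emph{Trans. Amer. Math. Soc.} 339 (1993).

\bibitem{Hu82} C.~Huneke, On the associated graded ring of an ideal, \emph{Illinois J. Math.} 26 (1982).

\bibitem{HU85} C.~Huneke and B.~Ulrich, Divisor class groups and deformations, \emph{Amer. J. Math.} 107 (1985).

\bibitem{JU96} M.~Johnson and B.~Ulrich, Artin--Nagata properties and Cohen--Macaulay associated graded rings, \emph{Compositio Math.} 103 (1996).

\bibitem{Li94} J.~Lipman, Cohen--Macaulayness in graded algebras, \emph{Math. Res. Lett.} 1 (1994).

\bibitem{PS74} C.~Peskine and L.~Szpiro, Liaison des vari\'et\'es alg\'ebriques I, \emph{Invent. Math.} 26 (1974).

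\bibitem{Sc88} C.~Schoen, On fiber products of rational elliptic surfaces with section, \emph{Math. Z.} 197 (1988).

\bibitem{Za95} S.~Zarzuela, On the depth of blowup algebras of ideals with analytic deviation one, \emph{Proc. Amer. Math. Soc.} 123 (1995).

\end{thebibliography}

\end{document}
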